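\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\scri}{\mathfrak{I}}
\newcommand{\mb}{\overline{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vmb}{\overline{\mathbf{m}}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vd}{\boldsymbol{\delta}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Null Direction Fields and Covariant Complex Center of Charge World Lines for Arbitrary Charged Maxwell Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every asymptotically vanishing Maxwell field with non-zero charge in Minkowski space we assign a null direction field at null infinity, a real causal world-line, and a complex center of charge world-line lying over it. The construction is non-perturbative, Poincar\'e covariant and continuous in the field. The asymptotic data need only be smooth: all multipoles are allowed, with any strength and any behavior at early and late times. We recover the source of every Lienard-Wiechert field exactly and, for weak dipole radiation, the second-order formula of Kozameh and Newman. We also prove that their original defining condition cannot give such a result. It can have no solution, or a continuum of solutions, and it is independent of the Lorentz frame only for asymptotic data of complex Lienard-Wiechert type.
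\end{abstract}

\section{Introduction}

The center of charge of a static source can be read off from the distant field: it is the dipole moment divided by the charge. For a radiating source the dipole moment depends on a cut of future null infinity, $\scri$, and on a Lorentz frame. It is then not clear that the field singles out any world-line.

Kozameh and Newman \cite{KN} proposed that it always singles out a complex one, provided that the total charge $q$ is not zero. They required the $\ell=1$ part of the Maxwell component $\phi_0^0$ to vanish on the light-cone cuts of the world-line. We call this the \textit{$\ell=1$ condition}. They solved it to second order for analytic dipole data. Later treatments \cite{KNS,ANK,AN} solve the same condition perturbatively, in some cases including the quadrupole, and regard the world-line as independent of the frame.

There are thus three things to establish: that the center exists for every charged field, that it is a single curve, and that all observers agree on it. We will see that the $\ell=1$ condition fails on each count. The last failure occurs for an oscillating dipole of any amplitude, so restricting to weak fields does not cure it.

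Our point of view is to start with null hyperplanes. Each point of $\scri$ is a null hyperplane in Minkowski space, and the asymptotic field determines the center of charge \textit{within that hyperplane} exactly. These centers obey a simple inequality, valid for fields of any strength, from which convex duality produces a world-line. The outcome is the following.

\medskip
\noindent\textbf{Theorem.} \textit{Let a Maxwell field have smooth asymptotic data on $\scri$ and total charge $q\neq0$. The constructions of Sections 2 and 4 assign to it a null direction field, a real world-line $\gamma$ and a complex world-line $\xi$, with these properties.}
\begin{enumerate}
\item[(i)] \textit{The direction field is smooth and selects one light ray in each null hyperplane. For a system of point charges, this ray passes through the charge-weighted mean of the points where the charges cross the hyperplane.}
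\item[(ii)] \textit{The curve $\gamma$ is causal and meets each hyperplane $x^0=const$ exactly once. Let $R(x)$ be the largest distance from an event $x$ to the selected rays of the null hyperplanes through $x$. Then every point of $\gamma$ that is space-like separated from $x$ lies within proper distance $\sqrt2\,R(x)$ of $x$.}
\item[(iii)] \textit{At each $x\in\gamma$ the field defines a unit time-like vector $v$. There is exactly one complex point $\xi=x+\delta$, with $\delta\cdot v=0$, about which the intrinsic electric and magnetic dipole moments, defined in Eq.(\ref{D}), both vanish. It varies continuously along $\gamma$.}
\item[(iv)] \textit{All three structures are covariant under the proper orthochronous Poincar\'e group and depend continuously on the field.}
\item[(v)] \textit{For a Lienard-Wiechert field, $\gamma$ and $\xi$ both coincide with the source. For a stationary field with complex dipole moment $q\vY$, the spatial part of $\xi$ is $\vxi=\vY$. For weak dipole radiation, $\vxi=\vY-\frac i2\vY\times\dot\vY$ up to terms of third order.}
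\end{enumerate}

In (iv), convergence of fields means uniform convergence of the data and their derivatives on compact subsets of $\scri$. Convergence of world-lines is uniform on bounded time intervals.

Several ingredients come from other subjects. Transverse moments of a charge distribution on a null hyperplane are familiar in light-front physics \cite{Soper}. The description of monotone sets by convex functions is due to Fitzpatrick \cite{Fitz}, and its version for indefinite quadratic forms to Simons \cite{Simons}; see also \cite{KS}. Self-dual functions were used to extend monotone sets in \cite{BW}. The averaging by which we reach a self-dual function goes back to Asplund \cite{Asp} and to Atteia and Ra\"{\i}ssouli \cite{AR}. We prove the facts from this theory that we need. What is new is their connection with the Maxwell field, Eq.(\ref{twopoint}), and the resulting center of charge.

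Section 2 introduces a potential for the asymptotic field and obtains the direction field. Section 3 treats Lienard-Wiechert (LW) fields and their superpositions, and uses them to test the $\ell=1$ condition. Section 4 constructs $\gamma$ and $\xi$ for a general field and completes the proof of the Theorem.

\section{Null Tetrads and Direction Fields at $\scri$}

We use the signature $(+,-,-,-)$, write events as $x=(\tau,\vz)$, and put $t=(1,\mathbf 0)$. Products of four-vectors are Minkowskian, products of bold three-vectors are Euclidean, and both are extended bilinearly to complex vectors. The average over the unit sphere of directions $\vn$ is denoted by $\av{\ \cdot\ }$. Let
\[
l=(1,\vn),\qquad m=\eth l=(0,\vm),\qquad \mb=\overline\eth l=(0,\vmb).
\]
These vectors satisfy
\begin{equation}
\eth m=0,\qquad \eth^2\mb=-2m,\qquad
\vmb_j\vm_k=\delta_{jk}-\vn_j\vn_k+i\epsilon_{jkp}\vn_p . \label{ids}
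\end{equation}
In particular $\av{\vmb_j\vm_k}=\frac23\delta_{jk}$ and, for real $w$,
\begin{equation}
w\cdot l=0\quad\Longrightarrow\quad |w\cdot\mb|^2=-w\cdot w. \label{transverse}
\end{equation}
The point $(u,\vn)$ of $\scri$ corresponds to the null hyperplane $x\cdot l=u$.

In a Bondi frame the three Maxwell components fall off as $r^{-3}$, $r^{-2}$ and $r^{-1}$. Their leading coefficients, the \textit{asymptotic data}, obey
\begin{equation}
\dot\phi_0^0+\eth\phi_1^0=0,\qquad \dot\phi_1^0+\eth\phi_2^0=0, \label{Max}
\end{equation}
where the dot is $\partial_u$. The charge $q=\av{\phi_1^0}$ is constant. We assume only that the data are smooth on $\mathbb R\times S^2$ and that $q\ne0$.

The light cone of an event $x$ meets $\scri$ in the cut $u=x\cdot l$. The tetrad adapted to this cone is obtained by a null rotation with parameter $L=x\cdot m$, and the leading components in that tetrad are \cite{KN}
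\begin{equation}
\phi_0^x=\phi_0^0-2L\phi_1^0+L^2\phi_2^0,\qquad
\phi_1^x=\phi_1^0-L\phi_2^0,\qquad\text{at }u=x\cdot l. \label{rot}
\end{equation}
They are the data at $u=0$ in the Bondi frame whose origin is $x$. (Compared with \cite{KN}, we have multiplied $u$, $L$ and $\phi_0^0$ by $\sqrt2$ and divided $\phi_2^0$ by $\sqrt2$. This leaves the equations unchanged.)

A change of Lorentz frame sends $l\to Kl$ and $m\to e^{i\chi}(m+\lambda l)$, and multiplies the area element by $K^2$. A quantity has \textit{type} $(s,w)$ if it is multiplied by $e^{is\chi}K^w$. We use three standard facts \cite{NP,PR}.
\begin{itemize}
\item The average of a quantity of type $(0,-2)$ is invariant.
\item $\phi_0^x$ has type $(1,-2)$ and $\phi_1^x$ has type $(0,-2)$.
\item $\eth^2$ is a Lorentz covariant, continuously invertible map from smooth quantities of type $(-1,0)$ onto those of type $(1,-2)$. It preserves the harmonic degree $\ell\geq1$.
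\end{itemize}

There is therefore exactly one function $\Lambda(u,\vn)$ of spin weight $-1$ with $\phi_0^0=-q\eth^2\Lambda$, and it is smooth. By the first of Eqs.(\ref{Max}), $\phi_1^0-q\eth\dot\Lambda$ is constant on each sphere, and its average is $q$. Since $\eth$ is injective on spin weight $-1$, the second equation then determines $\phi_2^0$. Hence
\begin{equation}
\phi_0^0=-q\eth^2\Lambda,\qquad \phi_1^0=q(1+\eth\dot\Lambda),\qquad \phi_2^0=-q\ddot\Lambda . \label{pot}
\end{equation}
Conversely, every smooth $\Lambda$ gives a solution of Eqs.(\ref{Max}). The usual complex dipole moment, electric plus $i$ times magnetic, is $q\vY$ with
\begin{equation}
\vY(u)=-\tfrac32\av{\Lambda\,\vm}. \label{Y}
\end{equation}
The pure dipole fields of \cite{KN} are those with $\Lambda=-\vY(u)\cdot\vmb$.

For an event $x$ we define a function on the sphere,
\begin{equation}
\Lambda_x(\vn)=\Lambda(x\cdot l,\vn)-x\cdot\mb . \label{Lx}
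\end{equation}
Since $\eth(x\cdot l)=L$ and $\eth L=0$, the chain rule gives
\[
\eth^2\Lambda_x=\eth^2\Lambda+2L\,\eth\dot\Lambda+L^2\ddot\Lambda+2L .
\]
Comparing with Eqs.(\ref{rot}) and (\ref{pot}), we obtain the exact identity
\begin{equation}
\phi_0^x=-q\,\eth^2\Lambda_x . \label{key}
\end{equation}
It shows that $\Lambda_x$ does not depend on the choice of origin and has type $(-1,0)$.

We can now give the direction field. In the hyperplane $(u,\vn)$ we select the real light ray
\begin{equation}
y\cdot l=u,\qquad y\cdot\mb=\Lambda(u,\vn). \label{ray}
\end{equation}
Its stereographic angle at $\scri$ is $\overline\Lambda$. If $x$ is any event in the hyperplane, Eq.(\ref{ray}) reads $(y-x)\cdot l=0$ and $(y-x)\cdot\mb=\Lambda_x$. Both sides of the last equation have type $(-1,0)$. \textit{The ray is therefore independent of the origin and of the Lorentz frame.}

By Eq.(\ref{transverse}), $|\Lambda_x(\vn)|$ is the proper distance from $x$ to any point of the ray. The function appearing in the Theorem is thus
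\begin{equation}
R(x)=\max_{\vn}|\Lambda_x(\vn)| . \label{R}
\end{equation}
It is a continuous scalar on Minkowski space, and it vanishes precisely where $\phi_0^x\equiv0$.

Suppose that $x$ and $y$ are space-like separated. Then there is a direction $\vn$ with $x\cdot l=y\cdot l$. In that direction the field cancels from the difference, leaving
\[
\Lambda_x(\vn)-\Lambda_y(\vn)=(y-x)\cdot\mb .
\]
Eq.(\ref{transverse}) and the triangle inequality now give
\begin{equation}
-(x-y)^2\le\big(R(x)+R(y)\big)^2 . \label{twopoint}
\end{equation}
For causally related events this is trivially true, so it holds for all $x$ and $y$. No bound on the field has been used.

\section{Lienard-Wiechert Fields}

Consider a point charge on a smooth time-like world-line $y(s)$ that crosses every null hyperplane. The generators of the light cones of the world-line are principal null directions of its field \cite{N,KN}, so $\phi_0^{y(s)}=0$. By Eq.(\ref{key}),
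\begin{equation}
R(y(s))=0,\qquad \Lambda(u,\vn)=y(s)\cdot\mb\quad\text{where }y(s)\cdot l=u . \label{LW}
\end{equation}
The product $q\Lambda$ is linear in the field. For several such charges $q_j$, crossing the hyperplane $(u,\vn)$ at the points $y_j$, it follows that
\begin{equation}
\Lambda(u,\vn)=\frac1q\sum_jq_j\,y_j\cdot\mb . \label{sum}
\end{equation}
Thus the ray (\ref{ray}) passes through $q^{-1}\sum q_jy_j$, however the charges move. This proves part (i).

We now examine the $\ell=1$ condition. If $\Lambda$ continues analytically in $u$, then Eqs.(\ref{Lx}) and (\ref{key}) and the transformation law of $\Lambda_x$ continue to complex $x$. Because $\eth^2$ preserves $\ell$, the condition at $x=(\tau,\vz)$ is exactly
\begin{equation}
\mathbf G(x)\equiv\tfrac32\av{\Lambda_x\vm}
=\vz+\tfrac32\av{\Lambda(\tau-\vz\cdot\vn,\vn)\,\vm}=0 . \label{G}
\end{equation}

Take two charges $e$ moving through the origin along the third axis, with constant velocities $\pm\beta$, $0<\beta<1$. Put a third charge $q-2e$ at rest at $(0,0,a)$. Eq.(\ref{sum}) gives
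\[
q\Lambda=-\frac{2e\beta^2u\,\vn_3\vmb_3}{1-\beta^2\vn_3^2}-(q-2e)\,a\,\vmb_3 ,
\]
which is entire in $u$. Using $\vmb_3\vm_3=1-\vn_3^2$, we find
\[
q\,\mathbf G_3=(q+e\kappa)\,\vz_3-(q-2e)a,\qquad
\kappa=3\beta^2\av{\frac{\vn_3^2(1-\vn_3^2)}{1-\beta^2\vn_3^2}}>0 .
\]
Choose $e=-q/\kappa$. Then $\mathbf G_3=-(1+2/\kappa)a$ everywhere. \textit{For $a\neq0$, no point of complex Minkowski space satisfies the $\ell=1$ condition.} If $a=0$ then $\mathbf G_3\equiv0$, while $\mathbf G_1=\mathbf G_2=0$ on the axis by rotational symmetry. \textit{For $a=0$, every curve in the $(\tau,\vz_3)$-plane satisfies it.}

Next we ask, for a general field, when different observers agree on a solution. For an observer with four-velocity $v$ put $V=v\cdot l$. In that frame $m$ is replaced by $m-V^{-1}(v\cdot m)\,l$ and the area element is multiplied by $V^{-2}$. The $\ell=1$ condition becomes
\[
I_{ab}v^b=0,\qquad I_{ab}=\av{\Lambda_x\,(m_al_b-l_am_b)\,V^{-3}} .
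\]
The null bivectors $m\wedge l$ are all self-dual, for one choice of orientation, and hence so is $I_{ab}$. A self-dual bivector whose electric part vanishes in one frame is zero. Therefore $I_{ab}t^b=0$ as well. Writing $v\propto(1,\vb)$, this is
\[
\av{\Lambda_x\,\vm\,(1-\vb\cdot\vn)^{-3}}=0 .
\]
The left side is analytic for $|\vb|<1$. If it vanishes on an open set, its Taylor series at $\vb=0$ shows that $\av{\Lambda_x\vm\,(\vb\cdot\vn)^k}=0$ for all $k$ and $\vb$. Then $\Lambda_x\vm$ is orthogonal to all polynomials on the sphere, and $\Lambda_x\equiv0$. The converse is immediate.

We have shown that \textit{a complex world-line satisfies the $\ell=1$ condition in an open set of Lorentz frames if and only if the whole of $\phi_0^x$ vanishes along it.} This is the asymptotic form of the property that defines the complex LW fields \cite{N}.

\medskip
\noindent{\bf Remark 1}

The oscillating dipole $\Lambda=-\varepsilon\cos u\;\vmb_3$ is not of this kind for any $\varepsilon\ne0$. Suppose that $\Lambda_x\equiv0$. Evaluation at the two poles gives $\vz_1=\vz_2=0$. Then $\vz_3=\varepsilon\cos(\tau-\vz_3\vn_3)$ for all $\vn_3$, which forces $\vz_3=0$ and $\cos\tau=0$. These are isolated events, so this field has no frame-independent $\ell=1$ world-line.

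\section{General Maxwell Fields}

For a LW field the world-line is the zero set of $R^2$. In general $R$ has no zeros. The idea is to lower $R^2$, covariantly, until it vanishes on a whole curve, while preserving the inequality
\begin{equation}
f(x)+f(y)\ge-\tfrac12(x-y)^2 . \label{adm}
\end{equation}
By Eq.(\ref{twopoint}) this holds for $f=R^2$. We define
\begin{equation}
f^\sharp(x)=\sup_y\left[-\tfrac12(x-y)^2-f(y)\right],\qquad
f_0=R^2,\qquad f_{k+1}=\tfrac12\big(f_k+f_k^\sharp\big). \label{iter}
\end{equation}
Only the scalar $R$ and the Minkowski interval enter, so every $f_k$ is Poincar\'e covariant.

\medskip
\noindent\textit{Convergence.} Put $H_k(x)=f_k(x)+\frac12x^2$, and for any function $H$ let
\[
H^*(x)=\sup_y\,[\,x\cdot y-H(y)\,].
\]
The iteration becomes $H_{k+1}=\frac12(H_k+H_k^*)$. The inequality (\ref{adm}) becomes
\begin{equation}
H(x)+H(y)\ge x\cdot y,\qquad\text{equivalently}\qquad H^*\le H. \label{admH}
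\end{equation}
Suppose that $H_k$ is continuous and satisfies (\ref{admH}), as $H_0$ does. Then $H_k^*$ is convex and lies between $-H_k(0)$ and $H_k$, so it is finite and continuous. Moreover
\[
H_{k+1}(x)+H_{k+1}(y)=\tfrac12[H_k(x)+H_k^*(y)]+\tfrac12[H_k^*(x)+H_k(y)]\ge x\cdot y .
\]
By induction, all the $H_k$ are continuous and satisfy (\ref{admH}). Since the operation $*$ reverses inequalities,
\[
H_k^*\le H_{k+1}^*\le H_{k+1}\le H_k,\qquad
H_{k+1}-H_{k+1}^*\le H_{k+1}-H_k^*=\tfrac12(H_k-H_k^*).
\]
The two sequences therefore have a common limit $H_\infty$, which is finite and convex. It is also self-dual:
\begin{equation}
H_\infty^*=\big(\inf_kH_k\big)^*=\sup_kH_k^*=H_\infty . \label{selfdual}
\end{equation}

Let $f_\infty=H_\infty-\frac12x^2$. It satisfies (\ref{adm}), and setting $y=x$ there gives $f_\infty\ge0$. Setting $y=x$ in Eq.(\ref{iter}) gives $H_0-H_0^*=f_0-f_0^\sharp\le2R^2$. Hence
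\begin{equation}
0\le f_\infty\le R^2,\qquad 0\le f_k-f_\infty\le2^{1-k}R^2 . \label{rate}
\end{equation}

\medskip
\noindent\textit{The real world-line.} We define
\begin{equation}
\gamma=\{x:\ f_\infty(x)=0\}. \label{gamma}
\end{equation}
By (\ref{adm}), no two points of $\gamma$ are space-like separated. In particular each hyperplane $x^0=const$ contains at most one of them.

To see that it contains one, it suffices by translation to treat $x^0=0$. Let $\|\cdot\|$ be the Euclidean norm on $\mathbb R^4$. Since $H_\infty$ is continuous and $H_\infty\ge-H_\infty(0)$, the function $H_\infty(y)+\frac12\|y\|^2$ attains its minimum at some $x=(\tau,\vz)$. Put $p=(-\tau,\vz)$, so that $p\cdot w$ is minus the Euclidean product of $x$ and $w$. Compare the values at $x$ and at $x+s(y-x)$, use convexity, and let $s\downarrow0$. This gives
\[
H_\infty(y)\ge H_\infty(x)+p\cdot(y-x)\qquad\text{for all }y .
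\]
Thus $H_\infty^*(p)=p\cdot x-H_\infty(x)$. By Eq.(\ref{selfdual}) this means
\[
f_\infty(x)+f_\infty(p)=-\tfrac12(x-p)^2=-2\tau^2 .
\]
Both terms on the left are non-negative. Therefore $\tau=0$ and $f_\infty(x)=0$, as required.

It follows that $\gamma$ is a curve $(\tau,\vz(\tau))$, defined for all real $\tau$, with $|\vz(\tau)-\vz(\tau')|\le|\tau-\tau'|$. For $y\in\gamma$ and any event $x$, Eqs.(\ref{adm}) and (\ref{rate}) give
\begin{equation}
-(x-y)^2\le2f_\infty(x)\le2R(x)^2 . \label{dist}
\end{equation}
This proves part (ii).

For example, let point charges move in any manner inside the ball $|\vz|\le\rho$. Eq.(\ref{sum}) gives $R(\tau,\mathbf 0)\le\rho\sum|q_j|/|q|$. If the charges have the same sign, $\gamma$ therefore stays within $\sqrt2\rho$ of the center of the ball, whatever their speeds and accelerations.

\medskip
\noindent{\bf Remark 2}

No other construction could improve the constant $\sqrt2$ in (ii), for all smooth data, by more than a factor $4/3$. Take the vertices $x_i$ of a regular tetrahedron of unit edge in $x^0=0$. A null hyperplane contains at most three of them. Let $c$ be the centroid of those it contains (any point, if there are none), and use $\Lambda=c\cdot\mb$ on a neighborhood in $\scri$ whose hyperplanes contain no further vertex. Patching with a partition of unity gives smooth data with $R(x_i)\le1/\sqrt3$. But every point of $x^0=0$ is at distance at least $\sqrt{3/8}$ from some vertex. The constant must therefore be at least $\sqrt{9/8}$.

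\medskip
\noindent\textit{The complex world-line.} We first need a rest frame at $x$. By analogy with the Bondi momentum, let
\begin{equation}
P^a(x)=\av{|\phi_1^x|^{3/2}\,l^a},\qquad v=\frac{P}{\sqrt{P\cdot P}},\qquad V=v\cdot l . \label{P}
\end{equation}
The integrand has type $(0,-2)$, so $P$ is a four-vector. From Eqs.(\ref{rot}) and (\ref{pot}),
\[
\phi_1^x=q+q\,\eth\big[\dot\Lambda(x\cdot l,\vn)\big],
\]
and so $\av{\phi_1^x}=q\ne0$. The weight in Eq.(\ref{P}) is thus positive on an open set of directions, and $P$ is always future time-like.

Smooth data cannot in general be evaluated on a complex cut. We therefore carry $\Lambda_x$ to the complex point $x+\delta$ by its tangent map:
\begin{equation}
\Lambda_{x,\delta}=\Lambda_x-\delta\cdot M,\qquad
M_a=-\frac{\partial\Lambda_x}{\partial x^a}=\mb_a-\dot\Lambda(x\cdot l,\vn)\,l_a . \label{M}
\end{equation}
Like $\Lambda_x$, the vector $M$ has type $(-1,0)$. In the absence of radiation $\Lambda$ is affine in $u$, and then $\Lambda_{x,\delta}=\Lambda_{x+\delta}$ exactly.

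We define the \textit{intrinsic complex dipole moment about $x+\delta$} through its components along real vectors $w$ orthogonal to $v$:
\begin{equation}
D(w)=\tfrac32\,q\av{\Lambda_{x,\delta}\;(w\cdot\overline M)\;V^{-2}} . \label{D}
\end{equation}
Its real and imaginary parts are the intrinsic electric and magnetic moments. The integrand has type $(0,-2)$, so the definition is covariant. For a stationary field in its rest frame it gives $D(w)=q(\vY-\vz-\vd)\cdot\mathbf w$, the ordinary dipole moment about the displaced origin. On a LW world-line, $v$ is the velocity of the charge and the functions $w\cdot\overline M$ are the $\ell=1$ harmonics of its rest frame.

The equations $D=0$ are the normal equations for minimizing
\begin{equation}
N(\delta)^2=\av{|\Lambda_x-\delta\cdot M|^2\,V^{-2}} \label{LS}
\end{equation}
over complex $\delta$ with $\delta\cdot v=0$. They have exactly one solution provided that, for such $\delta$, the identity $\delta\cdot M\equiv0$ implies $\delta=0$.

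This implication holds for every field. In the rest frame of $v$ we have $\delta=(0,\vd)$ and
\[
\delta\cdot M=-\vd\cdot\vmb+\dot\Lambda\;\vd\cdot\vn .
\]
Choose a real unit vector $\vn_0$ orthogonal to both $\operatorname{Re}\vd$ and $\operatorname{Im}\vd$. At $\pm\vn_0$ the term containing the field drops out, so $\vd\cdot\vmb(\pm\vn_0)=0$. Since $\vmb(-\vn_0)$ equals $\vm(\vn_0)$ up to a phase, the vectors $\vn_0$, $\vmb(\vn_0)$ and $\vmb(-\vn_0)$ form a basis of $\mathbb C^3$. Hence $\vd=0$.

There is thus a unique solution $\delta(x)$. It solves an invertible linear system with continuous coefficients, so it is continuous in $x$. The \textit{complex center of charge world-line} is
\begin{equation}
\xi=x+\delta(x),\qquad x\in\gamma . \label{xi}
\end{equation}
This proves part (iii).

\medskip
\noindent\textit{Dependence on the field.} Each step above was covariant, so for part (iv) only continuity remains. If a sequence of fields converges to a field with $q\neq0$, then $\Lambda$ converges with all its derivatives, and $R$ and $H_0$ converge, uniformly on compact sets.

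Let $H$ satisfy (\ref{admH}), with $|H|\le B$ on the ball $\|x\|\le\rho+1$. Then (\ref{admH}) implies $H(y)\ge(\rho+1)\|y\|-B$ for all $y$. For $\|x\|\le\rho$ we get $x\cdot y-H(y)\le B-\|y\|$, whereas $y=0$ gives at least $-B$. The supremum defining $H^*(x)$ may therefore be restricted to $\|y\|\le2B$. This shows that $*$ preserves locally uniform convergence of continuous functions obeying (\ref{admH}).

Consequently each $f_k$ converges locally uniformly along the sequence of fields and, by Eq.(\ref{rate}), so does $f_\infty$. On a bounded time interval the curves $\gamma$ are uniformly bounded, by Eq.(\ref{dist}) with $x=(\tau,\mathbf 0)$. Each of their limit points is a zero of the limiting $f_\infty$, and there is only one such zero at each time. Hence the curves converge uniformly. Finally, $P$ and the coefficients of the linear system for $\delta$ are jointly continuous in $x$ and the field, so $\xi$ converges as well. This proves part (iv).

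\medskip
\noindent\textit{Special fields.} For a LW field, Eqs.(\ref{LW}) and (\ref{rate}) show that $f_\infty$ vanishes on the source, which is therefore $\gamma$. There $\Lambda_x=0$, so $\delta=0$.

For a stationary field in its rest frame, the $2^\ell$-pole falls off as $r^{-\ell-2}$ and only the dipole contributes to $\phi_0^0$. Thus $\Lambda=-\vY\cdot\vmb$ with $\vY$ constant. After a translation, $\vY=i\mathbf a$ with $\mathbf a$ real, and
\[
R(\tau,\vz)=\max_{\vn}|(\vz-i\mathbf a)\cdot\vmb| .
\]
Complex conjugation combined with $\vn\to-\vn$ shows that $R$ is even in $\vz$. The iteration preserves this symmetry, so $\gamma$ is the line $\vz=0$. Since $v=t$ and $M=\mb$, we obtain $\vxi=i\mathbf a=\vY$. This includes the familiar imaginary displacement of the charged Kerr Maxwell field.

Lastly, let $\Lambda$ be $\varepsilon$ times a fixed smooth function, keep $q$ fixed, and let $\tau$ range over a bounded interval. Since $R(\tau,\mathbf 0)=O(\varepsilon)$, Eq.(\ref{dist}) gives $\vz(\tau)=O(\varepsilon)$. Along $\gamma$ we then have
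\[
\Lambda_x=O(\varepsilon),\qquad v=t+O(\varepsilon),\qquad M=\mb+O(\varepsilon).
\]
It follows that $\vd=O(\varepsilon)$ and, from $\delta\cdot v=0$, that $\delta^0=O(\varepsilon^2)$. With $\vxi=\vz+\vd$, Taylor's theorem gives
\begin{equation}
\Lambda_{x,\delta}=\Lambda(\tau,\vn)+\vxi\cdot\vmb-(\vxi\cdot\vn)\,\dot\Lambda(\tau,\vn)+O(\varepsilon^3). \label{expand}
\end{equation}
The equations $D=0$ imply $\av{\Lambda_{x,\delta}\,\vm}=O(\varepsilon N)$, where $N$ is the minimum of $N(\delta)$. Therefore
\begin{equation}
\vxi=\vY(\tau)+\tfrac32\av{(\vxi\cdot\vn)\,\dot\Lambda\,\vm}+O(\varepsilon N+\varepsilon^3). \label{weak}
\end{equation}
Since $N\le N(0)=O(\varepsilon)$, we have $\vxi=\vY+O(\varepsilon^2)$ whichever multipoles are present.

For pure dipole data, try the displacement orthogonal to $v$ whose spatial part is $\vY(\tau)-\vz$. The expansion (\ref{expand}) applies to it and shows that $N=O(\varepsilon^2)$. By Eq.(\ref{ids}), $\av{\vmb_j\vm_k\vn_p}=\frac i3\epsilon_{jkp}$, so the second term on the right of Eq.(\ref{weak}) is $-\frac i2\vxi\times\dot\vY$. Hence
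\begin{equation}
\vxi=\vY-\frac i2\,\vY\times\dot\vY+O(\varepsilon^3),\qquad \xi^0=\tau+O(\varepsilon^2). \label{second}
\end{equation}
This is the second-order relation of \cite{KN}, in the conventions of Eq.(71) of \cite{KNS} (with their $\xi_I^0=0$). Part (v), and with it the Theorem, is proved.

\section{Conclusions}

Every asymptotically vanishing Maxwell field with smooth data and non-zero charge determines a null direction field, a causal world-line and a complex center of charge, and all inertial observers agree on them. The charge is used twice. Dividing by it turns the potential of $\phi_0^0$ into the position of a light ray, and its non-vanishing makes the vector $P$ time-like. The strength of the radiation plays no role.

Reaching all fields required a change of definition, and Section 3 shows that some change was unavoidable. The new center agrees with the earlier one for LW fields, for stationary fields, and to second order for dipole radiation. When higher multipoles are radiated we have shown agreement to first order.

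The result has limits. The direction field is in general not shear-free. The curve $\gamma$ is shown to be Lipschitz and causal, and $\xi$ to be continuous; neither is claimed to be analytic. We do not claim that $\xi$ reproduces an accelerated \textit{complex} LW world-line exactly. Uniqueness here means that the defining equations always produce exactly one world-line, and not that properties (i)--(v) exclude every other definition.

The construction is confined to Minkowski space. The identity (\ref{key}) relies on the absence of Bondi shear, and whether the inequality (\ref{twopoint}) has a counterpart in the presence of gravitational radiation is left open.

\begin{thebibliography}{99}

\bibitem{KN} C. Kozameh and E. T. Newman, \textit{Electromagnetic dipole radiation fields, shear-free congruences and complex center of charge world lines}, arXiv:gr-qc/0504093.

\bibitem{KNS} C. Kozameh, E. T. Newman and G. Silva-Ortigoza, \textit{The geometry of regular shear-free null geodesic congruences, CR functions and their application to the flat-space Maxwell equations}, arXiv:0706.2318.

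\bibitem{ANK} T. M. Adamo, E. T. Newman and C. Kozameh, \textit{Null geodesic congruences, asymptotically-flat spacetimes and their physical interpretation}, Living Rev. Relativity \textbf{15}, 1 (2012), arXiv:0906.2155, Sec.~3.4.

\bibitem{AN} T. M. Adamo and E. T. Newman, \textit{Light cones in relativity: real, complex and virtual, with applications}, Phys. Rev. D \textbf{83}, 044023 (2011).

\bibitem{Soper} D. E. Soper, Phys. Rev. D \textbf{15}, 1141 (1977); M. Burkardt, Phys. Rev. D \textbf{62}, 071503 (2000).

\bibitem{Fitz} S. Fitzpatrick, \textit{Representing monotone operators by convex functions}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{20}, 59 (1988).

\bibitem{Simons} S. Simons, \textit{From Hahn-Banach to Monotonicity} (Springer, 2008).

\bibitem{KS} D. Kramkov and M. S\^{\i}rbu, \textit{Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces}, arXiv:2209.04664, Appendix A.

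\bibitem{BW} H. H. Bauschke and X. Wang, \textit{The kernel average for two convex functions and its application to the extension and representation of monotone operators}, Trans. Amer. Math. Soc. \textbf{361}, 5947 (2009).

\bibitem{Asp} E. Asplund, \textit{Averaged norms}, Israel J. Math. \textbf{5}, 227 (1967).

\bibitem{AR} M. Atteia and M. Ra\"{\i}ssouli, \textit{Self dual operators on convex functionals; geometric mean and square root of convex functionals}, J. Convex Anal. \textbf{8}, 223 (2001).

\bibitem{NP} E. T. Newman and R. Penrose, \textit{Note on the Bondi-Metzner-Sachs group}, J. Math. Phys. \textbf{7}, 863 (1966).

\bibitem{PR} R. Penrose and W. Rindler, \textit{Spinors and Space-Time} (Cambridge University Press), Vol.~1 (1984), Sec.~4.15, and Vol.~2 (1986), Ch.~9.

\bibitem{N} E. T. Newman, \textit{Maxwell fields and shear-free null geodesic congruences}, arXiv:gr-qc/0402056.

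\end{thebibliography}

\end{document}
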